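\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title[A short proof of sharpness for monotone absorbing IPS]{A short proof of sharpness for monotone absorbing Interacting Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of B\'erard, Dembin and Mar\^ech\'e~\cite{BDM}: if a monotone finite-range Interacting Particle System (IPS) on $\{0,1\}^{\Z^d}$ is ergodic and the all-zero configuration is absorbing, then adding deaths at any positive rate makes it exponentially ergodic. The proof reduces to one Lyapunov inequality for a finite Markov chain. It uses neither the OSSS inequality nor derivatives in the perturbation parameter, and it gives an explicit rate of convergence.
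\end{abstract}

\maketitle
\textbf{MSC classification:} Primary 60K35; Secondary 82C22.

\textbf{Keywords:} interacting particle systems, sharpness, duality, Lyapunov function.

\section{Introduction}

\subsection{Sharpness for IPS}

In Bernoulli percolation, if the origin is almost surely not connected to infinity, then any decrease of the parameter makes connection probabilities decay exponentially. This is the \emph{sharpness} theorem of Menshikov \cite{Men} and of Aizenman and Barsky \cite{AB}. Its counterpart for an \emph{interacting particle system (IPS)} concerns decay in time. Suppose that the density of particles tends to zero, at an unknown speed. Does it tend to zero exponentially fast once particles are killed at a small additional rate?

For the contact process, Bezuidenhout and Grimmett \cite{BG} showed that it does. B\'erard, Dembin and Mar\^ech\'e \cite{BDM} extended this to all monotone finite-range spin systems without spontaneous births, using the OSSS inequality on Poisson space. In this paper, we prove their theorem in full by a direct computation. Apart from the standard graphical construction of the process, everything we use is proved below.

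\subsection{Model and results}

We work in the setting of \cite{BDM}. Let $\Lambda_m\coloneqq\{-m,\dots,m\}^d$, and fix a range $R\in\mathbb N$ and two functions $c_0,c_1:\{0,1\}^{\Lambda_R}\to\R_+$. For $\xi\in\{0,1\}^{\Z^d}$, $x\in\Z^d$ and $i\in\{0,1\}$, put $c_i(x,\xi)\coloneqq c_i\big((\xi(x+y))_{y\in\Lambda_R}\big)$, and let $\xi^{x,i}$ be $\xi$ with its value at $x$ replaced by $i$. Configurations are ordered coordinatewise, and $\mathbf 0,\un$ are the two constant ones. Throughout the paper,
\begin{itemize}
\item[(i)] $c_1$ is non-decreasing and $c_0$ is non-increasing (the IPS is \emph{monotone});
\item[(ii)] $c_1(\mathbf 0)=0$ (the IPS is \emph{absorbing}).
\end{itemize}
For $\ep\ge0$, consider the generator acting on local functions by
\[
L^\ep f(\xi)\coloneqq\sum_{x\in\Z^d}\Big[c_1(x,\xi)\big(f(\xi^{x,1})-f(\xi)\big)+\big(c_0(x,\xi)+\ep\big)\big(f(\xi^{x,0})-f(\xi)\big)\Big].
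\]
Let $(X^\ep_t)_{t\ge0}$ be the corresponding IPS started from $\un$, and set
\[
\theta_t(\ep)\coloneqq\P\big(X_t^\ep(0)=1\big).
\]
Under (i) and (ii), this IPS is \emph{ergodic} exactly when $\theta_t(\ep)\to0$ as $t\to\infty$. It is called \emph{exponentially ergodic} when $\theta_t(\ep)\le Ce^{-ct}$ for some $C,c>0$ and all $t\ge0$.

\begin{thm}[{\cite[Theorem 1.1]{BDM}}]\label{t:main}
If the IPS with generator $L^0$ is ergodic, then for every $\ep>0$ the IPS with generator $L^\ep$ is exponentially ergodic.
\end{thm}

We deduce the theorem from the following explicit criterion, in which ergodicity is not assumed. Fix $M>0$ such that $c_0\le M$ and $c_1\le M$.

\begin{prop}\label{p:criterion}
Let $\ep>0$ and $T>0$ satisfy
\begin{equation}\label{e:criterion}
\frac{|\Lambda_R|}{T}\int_0^T\theta_s(0)\,ds\le\frac{\ep}{2(M+\ep)}.
\end{equation}
Then $\theta_t(\ep)\le 2e^{-t/T}$ for all $t\ge0$.
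\end{prop}

\subsection{Sketch of proof}

We work in a finite box and read the updates backwards in time. Let $D_t$ be the set of configurations which, used as initial condition $t$ units of time ago, would leave the origin empty now. Then $(D_t)$ is a Markov chain on decreasing sets, and we must show that it reaches the whole configuration space exponentially fast.

We measure its progress by $\mu(D_t)$, where $\mu$ is the law of the \emph{unperturbed} IPS at a uniform time in $[0,T]$. For $\ep=0$, Kolmogorov's equation shows that the drift of $\mu(D_t)$ is at least $\mu(D_t)/T$ until the whole space is reached. We would like to infer that $1/\mu(D_t)$ decays on average at rate $1/T$ until then. This would be enough, since $1/\mu(D_t)$ can never go below $1$. The convexity of $p\mapsto1/p$ creates an error of the wrong sign. However, $\mu$ has low density and positive correlations, so an update multiplies $\mu(D_t)$ by a factor close to $1$. The error is therefore small, and the additional deaths compensate for it.

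\subsection{Related works}

To our knowledge, the only earlier proof of Theorem~\ref{t:main} in this generality is that of \cite{BDM}. It follows the decision tree method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which Hartarsky \cite{Hart} had applied to probabilistic cellular automata. Its ingredients are the OSSS inequality of Last, Peccati and Yogeshwaran \cite{LPY}, a randomized exploration, a Russo formula, a comparison of influences with pivotal probabilities, and the analysis of a family of differential inequalities. None of these is needed here. What we keep from these works is the use of a uniform random time, and with it the average in \eqref{e:criterion}.

The argument closest to ours is Swart's proof of sharpness for the contact process \cite{Swa}, recently extended to additive systems by Campailla and Swart \cite{CS}. There, an eigenmeasure yields a harmonic function for the dual process, and a nonlinear transform of this function becomes subharmonic after a small change of the rates. We owe to \cite{Swa} the idea of evaluating the dual state against a measure and letting the perturbation pay for the nonlinearity. The eigenmeasures are constructed using additivity, which a monotone IPS need not have. We use instead the probability measure $\mu$ and the function $1/\mu(D)$, which bounds the absorption time directly.

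A second source is Vanneuville's proof of sharpness for Bernoulli percolation by stochastic comparison \cite{Van1,Van2}. He uses the Harris--FKG inequality to show that a single edge has little effect even conditionally on a decreasing event. Lemma~\ref{l:ratio} is a version of this idea, although we need no exploration or comparison of measures afterwards.

The remaining tools are classical. Duality for monotone spin systems is due to Gray \cite{Gray}; for its formulation through inverse images of monotone maps, see Sturm and Swart \cite{SS}. Lemma~\ref{l:harris} is a time-averaged form of Harris' correlation inequality \cite{Harris}.

\subsection{Open questions}

It is asked in \cite{BDM} whether every monotone ergodic IPS, absorbing or not, can be approximated by exponentially ergodic ones. Our argument does not settle this, because it relies on the fact that an update in an empty neighborhood does nothing.

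\subsection{Organization of the paper}

Section~\ref{s:coupling} recalls the graphical construction and defines the dual chain. Section~\ref{s:lyapunov} contains the proofs of Proposition~\ref{p:criterion} and Theorem~\ref{t:main}.

\section{Coupling structure and duality}\label{s:coupling}

\subsection{Graphical construction}

The \emph{updates at $x\in\Z^d$} are the following maps, where $i\in\{0,1\}$ and $u\in(0,M]$:
\[
\varphi^i_{x,u}(\xi)\coloneqq
\begin{cases}\xi^{x,i}&\text{if }u\le c_i(x,\xi),\\ \xi&\text{otherwise,}\end{cases}
\qquad\qquad \kappa_x(\xi)\coloneqq\xi^{x,0}.
\]
We call $\varphi^1_{x,u}$ a \emph{birth}, and $\varphi^0_{x,u}$ and $\kappa_x$ \emph{deaths}. They have three properties:
\begin{itemize}
\item[(a)] every update is order-preserving, by (i);
\item[(b)] $\kappa_x(\xi)\le\varphi^0_{x,u}(\xi)\le\xi\le\varphi^1_{x,u}(\xi)$ for all $\xi$;
\item[(c)] an update at $x$ fixes every $\xi$ that vanishes on $x+\Lambda_R$, by (ii).
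\end{itemize}

Using independent Poisson processes, apply the maps $\varphi^i_{x,u}$ with intensity $du\,dt$ for each $x$ and $i$, and each map $\kappa_x$ at rate $\ep$. It is standard that this defines the IPS with generator $L^\ep$ (see \cite[Chapter 4]{SwaCourse}), and we take $X^\ep$ to be built in this way. The \emph{truncated process} $X^{\ep,m}$ starts from the indicator function $\un_m$ of $\Lambda_m$ and uses only the updates at sites of $\Lambda_m$. It is a Markov chain on the finite set $\Omega_m$ of configurations vanishing outside $\Lambda_m$.

\begin{lem}\label{l:truncation}
For all $\ep,t\ge0$ and $x\in\Z^d$, the probability $\P(X^{\ep,m}_t(x)=1)$ increases to $\theta_t(\ep)$ as $m\to\infty$.
\end{lem}

\begin{proof}
The inequality $X^{\ep,m}\le X^{\ep,m+1}$ holds at time $0$. It is preserved by updates in $\Lambda_m$ because of (a), and by the other updates because $X^{\ep,m}$ vanishes outside $\Lambda_m$.

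An update can affect $X^\ep_t(x)$ only if it belongs to a sequence of updates at space-time points $(x_1,t_1),\dots,(x_n,t_n)$ with $x_1=x$, $x_{k+1}\in x_k+\Lambda_R$ and $t\ge t_1>\dots>t_n$. The expected number of such sequences is at most $\sum_n\big((2M+\ep)|\Lambda_R|t\big)^n/n!<\infty$. Hence, almost surely, $X^{\ep,m}_t(x)=X^\ep_t(x)$ for all large $m$. We conclude by translation invariance.
\end{proof}

From now on $m$ is fixed; it will be sent to infinity only in the proof of Proposition~\ref{p:criterion}.

\subsection{The dual chain}

A set $D\subset\Omega_m$ is \emph{decreasing} if its indicator function $\chi_D$ is non-increasing. We regard the updates at sites of $\Lambda_m$ as maps from $\Omega_m$ to itself. By (a), the inverse image of a decreasing set under an update is decreasing.

Let $\psi_1,\psi_2,\dots$ be the successive updates used by $X^{\ep,m}$, and let $n(t)$ be their number up to time $t$. The $\psi_k$ are i.i.d.\ and independent of the Poisson process $(n(t))_{t\ge0}$. Define
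\[
D_0\coloneqq\{\xi\in\Omega_m:\xi(0)=0\},\qquad D_t\coloneqq(\psi_1\circ\dots\circ\psi_{n(t)})^{-1}D_0 .
\]
The $k$-th update replaces the current set $D$ by $\psi_k^{-1}D$. Thus $(D_t)$ is a Markov chain on the decreasing subsets of $\Omega_m$, with generator
\[
GV(D)=\sum_{x\in\Lambda_m}\bigg[\sum_{i=0}^1\int_0^M\Big(V\big((\varphi^i_{x,u})^{-1}D\big)-V(D)\Big)du+\ep\Big(V(\kappa_x^{-1}D)-V(D)\Big)\bigg].
\]
Since $X_t^{\ep,m}=\psi_{n(t)}\circ\dots\circ\psi_1(\un_m)$, and reversing a finite i.i.d.\ sequence does not change its law,
\begin{equation}\label{e:duality}
\P\big(X^{\ep,m}_t(0)=1\big)=\P(\un_m\notin D_t).
\end{equation}

\section{A Lyapunov function}\label{s:lyapunov}

In this section, $\ep,T>0$ satisfy \eqref{e:criterion}. We set $q\coloneqq1-\frac{\ep}{2(M+\ep)}$, so that
\begin{equation}\label{e:q}
\frac12<q<1\qquad\text{and}\qquad q^2\ge\frac{M}{M+\ep}.
\end{equation}

\subsection{Positive correlations}

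Let $L_m$ and $(P_t)$ be the generator and the semigroup of the \emph{unperturbed} chain $X^{0,m}$. Define a probability measure $\mu$ on $\Omega_m$ by
\[
\mu(f)\coloneqq\frac1T\int_0^TP_sf(\un_m)\,ds .
\]
If $f$ is non-increasing, then so is $P_tf$ by (a). Therefore $P_sP_tf(\un_m)\ge\min P_tf=P_tf(\un_m)$, which means that
\begin{equation}\label{e:time}
t\mapsto P_tf(\un_m)\text{ is non-decreasing.}
\end{equation}

\begin{lem}\label{l:harris}
If $f,g:\Omega_m\to\R$ are non-increasing, then $\mu(fg)\ge\mu(f)\mu(g)$.
\end{lem}

\begin{proof}
Let $\Gamma(f,g)\coloneqq L_m(fg)-fL_mg-gL_mf$. As $\xi^{x,i}$ and $\xi$ are comparable,
\[
\Gamma(f,g)(\xi)=\sum_{x\in\Lambda_m}\sum_{i=0}^1c_i(x,\xi)\big(f(\xi^{x,i})-f(\xi)\big)\big(g(\xi^{x,i})-g(\xi)\big)\ge0
\]
for all non-increasing $f,g$. Hence $\frac{d}{ds}P_s(P_{t-s}f\cdot P_{t-s}g)=P_s\Gamma(P_{t-s}f,P_{t-s}g)\ge0$ on $[0,t]$, which gives Harris' inequality $P_t(fg)\ge P_tf\cdot P_tg$. With $a(t)\coloneqq P_tf(\un_m)$ and $b(t)\coloneqq P_tg(\un_m)$, it follows that
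\[
\mu(fg)-\mu(f)\mu(g)\ge\frac1{2T^2}\int_0^T\!\!\int_0^T\big(a(s)-a(t)\big)\big(b(s)-b(t)\big)\,ds\,dt,
\]
and the integrand is non-negative by \eqref{e:time}.
\end{proof}

\subsection{Bound on the effect of one update}

For $x\in\Lambda_m$, let $N_x$ be the decreasing set of all $\xi\in\Omega_m$ that vanish on $x+\Lambda_R$. A union bound, Lemma~\ref{l:truncation} and \eqref{e:criterion} give
\begin{equation}\label{e:empty}
\mu(N_x)\ge1-\frac{|\Lambda_R|}T\int_0^T\theta_s(0)\,ds\ge q .
\end{equation}

\begin{lem}\label{l:ratio}
For every decreasing set $D\subset\Omega_m$ and every update $\varphi$ at a site $x\in\Lambda_m$,
\[
q\,\mu(D)\le\mu(\varphi^{-1}D)\le q^{-1}\mu(D).
\]
\end{lem}

\begin{proof}
By (c), the decreasing sets $D$ and $D'\coloneqq\varphi^{-1}D$ have the same intersection with $N_x$. Lemma~\ref{l:harris} and \eqref{e:empty} yield $\mu(D')\ge\mu(D\cap N_x)\ge q\,\mu(D)$, and the same holds with $D$ and $D'$ exchanged.
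\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Since $D_0\supset N_0$, we have $\mu(D_0)\ge q$. By Lemma~\ref{l:ratio}, the dual chain then stays among the decreasing sets $D$ with $\mu(D)>0$. For such a set, define
\[
V(D)\coloneqq\begin{cases}1/\mu(D)&\text{if }\un_m\notin D,\\0&\text{if }\un_m\in D.\end{cases}
\]

\begin{lem}\label{l:drift}
We have $GV\le-V/T$.
\end{lem}

We first show how the results follow from this inequality.

\begin{proof}[Proof of Proposition \ref{p:criterion} and Theorem \ref{t:main}]
The dual chain has finitely many states, so $\frac d{dt}\E[V(D_t)]=\E[GV(D_t)]\le-\E[V(D_t)]/T$. Moreover, $V(D)\ge1$ when $\un_m\notin D$. By \eqref{e:duality},
\[
\P\big(X^{\ep,m}_t(0)=1\big)\le\E[V(D_t)]\le V(D_0)\,e^{-t/T}\le2e^{-t/T}.
\]
Letting $m\to\infty$ and using Lemma~\ref{l:truncation} proves the proposition. If the IPS with generator $L^0$ is ergodic, the left-hand side of \eqref{e:criterion} tends to $0$ as $T\to\infty$. So for every $\ep>0$ some $T$ satisfies \eqref{e:criterion}, and the theorem follows.
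\end{proof}

\begin{proof}[Proof of Lemma \ref{l:drift}]
If $\un_m\in D$, then $D=\Omega_m$, which is its own inverse image under every update, so $GV(D)=0=V(D)$. Assume that $\un_m\notin D$, and write $p\coloneqq\mu(D)$ and $p(\varphi)\coloneqq\mu(\varphi^{-1}D)$. Since $D$ is decreasing, (b) gives
\[
p(\varphi^1_{x,u})\le p\le p(\varphi^0_{x,u})\le p(\kappa_x).
\]
The total effects on $\mu(D)$ of the three kinds of updates are measured by
\begin{gather*}
A\coloneqq\sum_{x\in\Lambda_m}\int_0^M\big(p-p(\varphi^1_{x,u})\big)\,du,\qquad
B\coloneqq\sum_{x\in\Lambda_m}\int_0^M\big(p(\varphi^0_{x,u})-p\big)\,du,\\
K\coloneqq\sum_{x\in\Lambda_m}\big(p(\kappa_x)-p\big).
\end{gather*}
These numbers are non-negative, and $B\le MK$. Since $L_mf=\sum_{x\in\Lambda_m}\sum_i\int_0^M(f\circ\varphi^i_{x,u}-f)\,du$,
\begin{equation}\label{e:linear}
B-A=\mu(L_m\chi_D)=\frac1T\int_0^T\frac d{ds}P_s\chi_D(\un_m)\,ds=\frac{P_T\chi_D(\un_m)}T\ge\frac pT,
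\end{equation}
where the last two steps use $\chi_D(\un_m)=0$ and \eqref{e:time}.

By Lemma~\ref{l:ratio}, $q\le p/p(\varphi)\le q^{-1}$ for every update $\varphi$. As $V(\varphi^{-1}D)\le1/p(\varphi)$, we get
\[
p^2\big(V(\varphi^{-1}D)-V(D)\big)\le\frac{p}{p(\varphi)}\big(p-p(\varphi)\big)\le
\begin{cases}
q^{-1}\big(p-p(\varphi)\big)&\text{if $\varphi$ is a birth,}\\[2pt]
-q\,\big(p(\varphi)-p\big)&\text{if $\varphi$ is a death.}
\end{cases}
\]
Sum this bound over the updates, weighted by their rates. Using $K\ge B/M$, then \eqref{e:q}, then \eqref{e:linear}, we obtain
\[
p^2\,GV(D)\le\frac Aq-q\,(B+\ep K)\le\frac Aq-q\,\frac{M+\ep}M\,B\le\frac{A-B}q\le-\frac pT .
\]
Dividing by $p^2$ gives $GV(D)\le-V(D)/T$.
\end{proof}

\end{document}
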